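\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dem}{\noindent\textbf{Proof: }}
\newcommand{\findem}{\hfill$\square$\medskip}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bq}{\bar q}
\newcommand{\rk}{\operatorname{rk}}

\title{One slow bond destroys the tableaux solution of the exclusion process.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stationary distribution of the open asymmetric exclusion process on $N$ sites is given by a Matrix Ansatz and by a sum over alternative tableaux. We prove that no solution of either kind, of subexponential size, survives when the rates of a single bond are multiplied by a parameter $r$. With the defect in the middle and equal boundary rates, the rank of the distribution across the defect jumps from at most $N/2+1$ to the maximal value $2^{N/2}$. This holds for every asymmetry, and so covers the slow bond model of Janowsky and Lebowitz. With the defect anywhere and generic asymmetry, the degree of the stationary current in one of the boundary rates jumps from at most $N$ to at least $2^{N/2}-1$.
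\end{abstract}

\maketitle

\section*{Introduction}

The asymmetric simple exclusion process (ASEP) with open boundaries was solved by Derrida, Evans, Hakim and Pasquier \cite{DEHP} with their Matrix Ansatz. Corteel and Williams \cite{CW} turned this solution into a sum over permutation tableaux. Viennot \cite{V} recast it in terms of alternative tableaux, whose recursive structure was found by Nadeau \cite{N}. The theory was later extended to general boundary rates \cite{CW2} and to two species \cite{CMW}. Every finite irreducible Markov chain has a formula in terms of spanning trees, which for the ASEP have $2^N$ vertices. What makes tableaux remarkable is that they have only $O(N^2)$ cells; see the survey \cite{W}.

The simplest perturbation of the model has resisted all such methods. Janowsky and Lebowitz \cite{JL1,JL2} changed the rate of one bond from $1$ to $r$, solved small systems, and expanded the current in powers of $r$. Further expansions are in \cite{SN}. Their question whether every $r<1$ lowers the limiting current was settled by Basu, Sidoravicius and Sly \cite{BSS}, without an exact solution. A variant with deterministic bulk dynamics is solvable \cite{Sch1}, and a formal matrix product always exists if its size is unrestricted \cite{KS}, but no usable solution is known in continuous time (see \cite{BE} for a review of the method). Costin, Lebowitz, Speer and Troiani \cite{CLST} remark that on a ring the degree of the current in $r$ grows exponentially, and illustrate this with the values $1,2,5,14,42$. We know of no earlier proof of a superpolynomial lower bound, for the degree or for the size of a matrix product.
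\medskip

In this article we show that the missing solution does not exist. Any matrix product for the chain with a slow bond needs matrices of exponential size, even if they may depend on the site and on $N$. Any tableaux formula valid for all values of the parameters needs tableaux with exponentially many cells, even if signs are allowed, and even if one only asks for the current. The first statement includes the totally asymmetric case. The second is proved for generic asymmetry only.
\medskip

The paper is organized as follows. Section~\ref{sect:first} recalls the tableaux solution and states the results. In Section~\ref{sect:struct} we cut the chain at the slow bond into two half chains. Section~\ref{sect:rank} obtains the maximal rank from a positivity argument. In Section~\ref{sect:spec} we show that the eigenvalues of a half chain are algebraic functions of exponential degree. In Section~\ref{sect:poles} we prove that these eigenvalues produce poles of the current, by computing a residue which turns out to be a nonzero multiple of a square. Section~\ref{sect:end} completes the proofs and lists what remains open.

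\section{Tableaux and slow bonds}
\label{sect:first}

\subsection{The model}

Let $N=m+n$ with $m,n\geq1$, and let $\al,\be,r>0$ and $q\geq0$.

\begin{defi}[ASEP with a slow bond]
The states are the words $\tau\in\{0,1\}^N$, where $1$ denotes a particle. In continuous time, a particle enters site $1$ at rate $\al$ if this site is empty, and leaves site $N$ at rate $\be$. On neighboring sites, $10\to01$ at rate $1$ and $01\to10$ at rate $q$, except on the sites $m,m+1$, where these rates are $r$ and $qr$.
\end{defi}

Let $\pi$ be the stationary distribution. The \emph{current} is
\begin{equation}
\label{eq:J}
J=\be\,\pi(\tau_N=1)=r\big(\pi(\tau_m\tau_{m+1}=10)-q\,\pi(\tau_m\tau_{m+1}=01)\big).
\end{equation}
Both $\pi$ and $J$ are rational in $\al,\be,q,r$. We write $Q$ for the denominator of $J$ in lowest terms.

\begin{defi}[Rank]
For $1\leq i<N$, let $\rk_i(\pi)$ be the rank of the matrix with entry $\pi(\tau)$ in row $\tau_1\cdots\tau_i$ and column $\tau_{i+1}\cdots\tau_N$.
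\end{defi}

If $\pi(\tau)=W M_1(\tau_1)\cdots M_N(\tau_N)V$ for some vectors $W,V$ and $d\times d$ matrices $M_i(0),M_i(1)$, then $d\geq\rk_i(\pi)$ for every $i$.

\subsection{The homogeneous chain}

Suppose that $r=1$. A word $\tau$ determines a Ferrers shape, and $\pi(\tau)$ is proportional to
\[
\sum_T q^{fcell(T)}\al^{-fcol(T)}\be^{-frow(T)}.
\]
The sum is over the alternative tableaux of this shape, and the exponents count free cells, columns and rows \cite[Section 1]{N}. Hence $\deg_\al Q\leq N$ for this chain.

Equivalently, $\pi$ is a matrix product in $D$ and $E$ with $DE=qED+D+E$, $\al WE=W$ and $\be DV=V$. A product of $k$ such matrices sends $V$ into the span of $V,EV,\ldots,E^kV$, and symmetrically for $W$. Thus $\rk_i(\pi)\leq\min(i,N-i)+1$.

\subsection{Results}

Reflecting the chain and exchanging particles with holes swaps $(m,\al)$ and $(n,\be)$. So one may always assume that $n\geq N/2$.

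\begin{thm}
\label{th:rank}
Fix $\al,\be>0$ and $q\geq0$. For all but finitely many $r>0$:
\begin{enumerate}
\item if $m=n$ and $\al=\be$, then $\rk_m(\pi)=2^{m}$;
\item if $q=0$, then $\rk_m(\pi)\geq2^{\min(m,n)-1}$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{th:degree}
Let $m\geq1$ and $n\geq9$. Then $\deg_\al Q\geq2^n-1$. If $m=2$, then moreover
\[
\deg_\al Q\geq2^{N-1}-\tbinom{N-1}{2}-2
\qquad\text{and}\qquad
\deg_r Q\geq2^{N-3}-\tbinom{N-1}{2}-2 .
\]
\end{thm}

The spanning tree formula gives $\deg_\al Q\leq2^{N-1}$, since particles can enter in only $2^{N-1}$ states. For $m=1$ the theorem therefore determines the degree up to $1$.

The rank is also exponential when the defect is close to a boundary.

\begin{thm}
\label{th:any}
Let $m\geq1$, $n\geq9$ and $l=\lfloor n/2\rfloor$. For $(\al,\be,q,r)$ outside an algebraic hypersurface, $\rk_{m+l}(\pi)\geq2^l/(l+1)$.
\end{thm}

Here is the precise sense in which there is no tableaux formula.

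\begin{cor}
Let $n\geq9$. Suppose that, for all positive parameters, $J$ is a quotient of two finite sums of terms $c(\be,q,r)\al^e$, with arbitrary functions $c$ and integers $|e|\leq d$. Then $d\geq2^{n-1}$. Likewise, $J$ is not a quotient of two determinants of size less than $2^n-1$ with entries affine in $\al$.
\end{cor}

\dem Give $\be,q,r$ algebraically independent values. The numerator and denominator of $J$ remain coprime as polynomials in $\al$. So Theorem~\ref{th:degree} gives $2d\geq2^n-1$, and the same bound for the size of the determinants.
\findem

By \eqref{eq:J}, the first statement applies to any formula for $\pi$ by weighted tableaux in which each cell contributes a factor $\al^{-1}$, $1$ or $\al$ to the power of $\al$.

\section{The structure of the chain}
\label{sect:struct}

\subsection{Half chains}

Let $V_n$ be the vector space with basis the subsets of $\{1,\ldots,n\}$, and let $V_{n,k}$ be the span of the $k$-subsets. The \emph{mass} of a vector is the sum of its coordinates.

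\begin{defi}[Half chain]
The \emph{half chain} is the homogeneous ASEP on $n$ sites, with exit rate $\be$ and no entry. We let $H_n(\be)$ be minus its generator, acting on distributions written as column vectors in $V_n$.
\end{defi}

The number of particles cannot increase, so $H_n(\be)$ is block triangular. Its diagonal block on $V_{n,k}$ is
\[
H_{n,k}(\be)=H_{n,k}(0)+\be\nu,
\]
where $\nu$ is the projection on the subsets containing $n$. For $\be>0$ and $k\geq1$ the chain eventually leaves $V_{n,k}$, so the eigenvalues of $H_{n,k}(\be)$ have positive real parts.

Let $c$ be the operator that adds $1$ to a subset, and gives $0$ if the subset already contains $1$. Let $P=c^Tc$ be the projection on the subsets not containing $1$.

\subsection{Splitting at the slow bond}

We encode a state by its holes on the left and its particles on the right, both read away from the slow bond:
\[
S=\{i\leq m:\tau_{m+1-i}=0\},\qquad S'=\{i\leq n:\tau_{m+i}=1\}.
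\]
Then $\pi\in V_m\otimes V_n$, and stationarity reads $\bH\pi=r\bW\pi$, where
\begin{align*}
\bH&=H_m(\al)\otimes1+1\otimes H_n(\be),\\
\bW&=c\otimes c-P\otimes P+q\big(c^T\otimes c^T-(1-P)\otimes(1-P)\big).
\end{align*}
Both operators take values of mass zero. For $(k,l)\neq(0,0)$ we set
\[
\Delta_{k,l}(\al,\be)=\det\big(H_{m,k}(\al)\otimes1+1\otimes H_{n,l}(\be)\big),
\]
which is nonzero for $\al,\be>0$. The following expansion goes back to \cite{JL2}.

\begin{prop}
\label{prop:exp}
For small $r$ we have $\pi=\sum_{i\geq0}r^i\pi_i$. Here $\pi_0=\emptyset\otimes\emptyset$, and for $i\geq1$ the vector $\pi_i$ is the solution of mass zero of
\begin{equation}
\label{eq:rec}
\bH\pi_i=\bW\pi_{i-1}.
\end{equation}
It is supported on the pairs with $|S|,|S'|\leq i$. As a function of $(\al,\be)$, its denominator divides a product of powers of the $\Delta_{k,l}$ with $k,l\leq i$.
\end{prop}

\dem The span of the pairs with $|S|,|S'|\leq i$ is stable under $\bH$, and contains $\bW\pi_{i-1}$ by induction. It is the direct sum of the line through $\pi_0$ and of its subspace of mass zero. By triangularity, the determinant of $\bH$ on this subspace is the product of the $\Delta_{k,l}$ with $k,l\leq i$. So $\pi_i=(\bH^{-1}\bW)^i\pi_0$ is well defined and has the stated properties. For small $r$ the series converges to a stationary vector of mass one.
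\findem

\section{The rank across the slow bond}
\label{sect:rank}

We first show that a half chain can be observed entirely from its first site.

\begin{lemma}
\label{lem:obs}
Let $k\geq1$ and $H=H_{n,k}(\be)$. If $v\in V_{n,k}$ satisfies $c^T(H^T)^iv=0$ for all $i\geq0$, then $v=0$.
\end{lemma}

\dem Such vectors form a subspace stable under $H^T$, and they vanish on the subsets containing $1$. Suppose this subspace is not zero. Choose $v$ in it, and $S$ with $v(S)\neq0$, so that $s=\min S$ is as small as possible. Then $s\geq2$.

Let $S^-$ be obtained from $S$ by replacing $s$ with $s-1$. Apart from $S$, every $k$-subset reached from $S^-$ in at most one jump has minimum less than $s$. Hence $(H^Tv)(S^-)=-v(S)\neq0$. This contradicts the minimality of $s$.
\findem

The next argument is the classical one for controllability Gramians.
\medskip

\noindent\textbf{Proof of Theorem~\ref{th:rank}: } View $\pi$ as a matrix with rows $S$ and columns $S'$, divided into blocks according to $(|S|,|S'|)=(k,l)$. By Proposition~\ref{prop:exp}, the block $(k,l)$ is $O(r^{\max(k,l)})$. Divide row $S$ by $r^{|S|/2}$ and column $S'$ by $r^{|S'|/2}$. As $r\to0$, the blocks with $k\neq l$ tend to $0$, and the block $(k,k)$ tends to the block $(k,k)$ of $\pi_k$, which we call $Y_k$. We have $Y_0=1$, and \eqref{eq:rec} gives
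\begin{equation}
\label{eq:lyap}
H_{m,k}(\al)\,Y_k+Y_k\,H_{n,k}(\be)^T=c\,Y_{k-1}\,c^T .
\end{equation}

In case (1) write $H=H_{n,k}(\be)$. The unique solution of \eqref{eq:lyap} is
\[
Y_k=\int_0^\infty e^{-tH}\,c\,Y_{k-1}\,c^T\,e^{-tH^T}\,dt .
\]
Suppose that $Y_{k-1}$ is symmetric positive definite. Then $Y_k$ is symmetric positive semidefinite, and $v^TY_kv=0$ forces $c^Te^{-tH^T}v=0$ for all $t$. By Lemma~\ref{lem:obs} this gives $v=0$. So all the $Y_k$ are positive definite. The determinant of $\pi$ is thus a nonzero rational function of $r$, and has finitely many zeros.

In case (2) let $p=\min(m,n)-1$. Since $q=0$, the elements of $S$ and $S'$ never decrease. So \eqref{eq:lyap} restricts to a closed triangular system for the entries with $S,S'\subseteq\{1,\ldots,p\}$. This system is the same as for the chain with $m=n=p+1$ and $\al=\be$. These entries therefore form a principal submatrix of a positive definite matrix. The corresponding minor of $\pi$, of size $2^p$, is again a nonzero function of $r$.
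\findem

\section{The spectrum of a half chain}
\label{sect:spec}

Theorems~\ref{th:degree} and~\ref{th:any} are statements about rational functions over $\QQ$. So from now on we let $q$ be a \emph{positive transcendental number}, and put $K=\QQ(q)$. This allows us to treat $q$ both as a rate and as an indeterminate. We write $[k]=1+q+\cdots+q^{k-1}$.

\subsection{A monodromy group}

Define polynomials in $x$ by $p_{-1}=p_0=1$ and $p_i=xp_{i-1}+p_{i-2}$. Consecutive ones are coprime, so $R=p_n/p_{n-1}$ is a rational function of degree $n$.

\begin{lemma}
\label{lem:mono}
For $n\geq9$, the Galois group $G$ of $p_n(x)-t\,p_{n-1}(x)$ over $\CC(t)$ contains the alternating group $A_n$.
\end{lemma}

\dem An induction on $n$ gives the two identities
\begin{align*}
p_{n-1}^2+xp_np_{n-1}-p_n^2&=(-1)^nx,\\
(x^2+4)(p_n'p_{n-1}-p_np_{n-1}')&=p_n^2+p_{n-1}^2+2(-1)^n(nx-1).
\end{align*}
For the second one, note that the Wronskians for $n$ and $n+1$ add up to $p_n^2$. Together they yield
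\[
x(x^2+4)R'=x(R^2+1)+2(nx-1)(1+xR-R^2).
\]
Suppose that $R-t$, with $t\in\CC$, vanishes to order $e$ at some point. Then the polynomial $x(t^2+1)+2(nx-1)(1+xt-t^2)$ vanishes there to order at least $e-1$. This polynomial has degree at most $2$ in $x$. It is not zero, since its extreme coefficients are $2nt$ and $2(t^2-1)$. Thus $\sum(e-1)\leq2$ in each fiber over $\CC$. It follows that the transitive group $G$ is generated by local monodromies that each move at most $4$ points.

Suppose that $G$ is imprimitive. Some generator moves a block, and hence moves all the points of two blocks. So the blocks have size $2$. Then $\CC(x)$ is a quadratic extension of a field containing $R$, and $R\circ\sigma=R$ for some M\"obius involution $\sigma$.

The polynomial $p_n-p_{n-1}$ is $x$ times a Fibonacci polynomial. Its roots are $0$ and $2\sqrt{-1}\cos(j\pi/n)$ for $0<j<n$. As $\sigma$ permutes them, it preserves the circle formed by the imaginary axis and $\infty$. The roots of $p_{n-1}$ are the eigenvalues of $A-e_1e_1^T$, where $A$ is skew-symmetric and tridiagonal with off-diagonal entries $\pm1$. A unit eigenvector $v$ has $v_1\neq0$, so its eigenvalue has real part $-|v_1|^2<0$. Hence $\infty$ is the only pole of $R$ on the circle, and $\sigma$ fixes it. This makes $\infty$ a multiple pole of $R$, whereas it is simple.

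So $G$ is primitive. By a theorem of Jordan, a primitive group of degree $n\geq9$ with a nontrivial element moving at most $4$ points contains $A_n$ (see \cite[Section 3.3]{DM}).
\findem

\subsection{Irreducibility}

We specialize $q$ to $-1$. This value has no probabilistic meaning, but there the half chain becomes a system of free fermions, as in \cite{LSM}.

\begin{prop}
\label{prop:irr}
For $n\geq9$ and $1\leq l\leq n$, the polynomial $\chi_l=\det(x-H_{n,l}(\be))$ is irreducible over $K(\be)$.
\end{prop}

\dem The polynomial $\chi_l$ lies in $\QQ[q,\be][x]$ and is monic in $x$. It is thus enough to show that it is irreducible over $\CC(\be)$ when $q=-1$.

For this value, the bond $(i,i+1)$ contributes $\mathbf 1_{i\in S}-\mathbf 1_{i+1\in S}$ to the diagonal entry at $S$, which is additive over the particles. Jumps preserve the order of the particles. Therefore $H_{n,l}(\be)$ is the action of $h=H_{n,1}(\be)$ as a derivation on $\bigwedge^l\CC^n$. Its eigenvalues are the sums $x_I=\sum_{i\in I}x_i$ with $|I|=l$, where $x_1,\ldots,x_n$ are the eigenvalues of $h$.

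The matrix $h$ has diagonal $(1,0,\ldots,0,\be-1)$, with $1$ just above it and $-1$ just below. So $\det(x+h)=p_n-(1-\be)p_{n-1}$. By Lemma~\ref{lem:mono}, the Galois group permutes the $x_I$ transitively. It remains to see that they are distinct.

Consider the vectors $\lambda\in\CC^n$ with $\sum\lambda_i=0$ and $\sum\lambda_ix_i=0$. They form a subrepresentation of the standard representation of $A_n$, which is irreducible. It is a proper one because the $x_i$ are distinct. So it is zero, and the $x_I$ are distinct.
\findem

\subsection{The factors through the origin}

We use the coordinates
\[
a=\al/[m],\qquad b=\be/[n],
\]
and the linear forms $\ell_{k,l}=a[k]+b[l]$.

When $\be=0$, the half chain is irreducible on each $V_{n,l}$. Its stationary distribution $\omega_l$ is reversible, and gives $S$ a weight proportional to $\prod_{i\in S}q^{n-i}$. Summing these weights by the $q$-binomial theorem, we get
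\begin{equation}
\label{eq:omega}
\omega_l(n\in S)=\frac{[l]}{[n]},\qquad \omega_l(1\notin S)=\frac{[n-l]}{[n]} .
\end{equation}

\begin{lemma}
\label{lem:tangent}
The lowest homogeneous part of $\Delta_{k,l}$ is a nonzero multiple of $\ell_{k,l}$. If $1\leq k<l$, then $\ell_{k,l}$ is not proportional to any other nonzero $\ell_{k',l'}$.
\end{lemma}

\dem At $\al=\be=0$, the matrix defining $\Delta_{k,l}$ has $0$ as a simple eigenvalue. Its right eigenvector is $\omega_k\otimes\omega_l$, and its left eigenvector is the mass. By \eqref{eq:omega}, this eigenvalue equals $\ell_{k,l}$ to first order.

Proportionality means that $(1-q^{k'})(1-q^l)=(1-q^k)(1-q^{l'})$. As $q$ is transcendental, the multisets $\{k',l\}$ and $\{k,l'\}$ are then equal. Since $k\neq l$, we get $(k',l')=(k,l)$.
\findem

\begin{defi}[Good pair]
A pair $(k,l)$ is \emph{good} if $k=1$ and $1\leq l\leq n$, or if $k=m=2$ and $3\leq l\leq n$.
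\end{defi}

\begin{prop}
\label{prop:F}
Let $n\geq9$ and let $(k,l)$ be good. Then $\Delta_{k,l}=f(\be)F_{k,l}$, where $f(0)\neq0$ and $F_{k,l}\in K[\al,\be]$ is irreducible of degree $\binom nl$ in $\al$. Distinct good pairs give nonproportional polynomials $F_{k,l}$.
\end{prop}

\dem For a good pair, $\al$ occurs in a single entry of $H_{m,k}(\al)$, on the diagonal. So $\det(x+H_{m,k}(\al))=A(x)+\al B(x)$, with $A,B\in K[x]$ and $B\neq0$. Hence $\Delta_{k,l}$ is the product of $A(x)+\al B(x)$ over the roots $x$ of $\chi_l$.

By Proposition~\ref{prop:irr}, these roots are conjugate over $K(\be)$. They are transcendental over $K$, because their sum depends on $\be$; so $B(x)\neq0$. Thus $\Delta_{k,l}$ has degree $\binom nl$ in $\al$. Up to a factor in $K(\be)$, it is a power of the minimal polynomial of $-A(x)/B(x)$. By Gauss's lemma, $\Delta_{k,l}=f(\be)F^e$ with $f$ a polynomial and $F$ irreducible.

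At the origin, $\Delta_{k,l}$ vanishes and $\partial_\al\Delta_{k,l}$ does not, by Lemma~\ref{lem:tangent}. This forces $f(0)\neq0$ and $e=1$. The lowest part of $F$ is then a multiple of $\ell_{k,l}$, which gives the last claim.
\findem

\section{Poles of the current}
\label{sect:poles}

Write $J=\sum_{i\geq1}J_ir^i$. The polynomials $F_{k,l}$ may occur in the denominators of the $J_i$, and we must show that they do not cancel. Since they are irreducible, we can check this near the origin, where only the numbers $|S|$ and $|S'|$ matter.

\subsection{The reduced chain}

Fix $a,b>0$ and take $(\al,\be)=\ep([m]a,[n]b)$, so that $\bH=\bH^0+\ep\bH^1$. The kernel of $\bH^0$ has the basis $e_{k,l}=\omega_k\otimes\omega_l$. Let $\Pi$ be the projection on this kernel along the image of $\bH^0$; it sends $S\otimes S'$ to $e_{|S|,|S'|}$. On the kernel, set $\bar\bH=\Pi\bH^1$ and $\bar\bW=\Pi\bW$. Put
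\[
s_k=\frac{[m-k]}{[m]},\qquad s'_l=\frac{[n-l]}{[n]} .
\]
By \eqref{eq:omega}, these operators have a simple description:
\begin{itemize}
\item $-\bar\bH$ generates the moves $k\to k-1$ at rate $a[k]$, and $l\to l-1$ at rate $b[l]$;
\item $\bar\bW$ generates the moves $(k,l)\to(k+1,l+1)$ at rate $s_ks'_l$, and $(k,l)\to(k-1,l-1)$ at rate $q(1-s_k)(1-s'_l)$.
\end{itemize}

The operator $\bar\bH$ is invertible on vectors of mass zero, and $\bH^0$ is invertible on its image. Inverting by blocks shows that $\ep\bH^{-1}\to\bar\bH^{-1}\Pi$ on vectors of mass zero, as $\ep\to0$. With \eqref{eq:rec} and \eqref{eq:J} this gives
\begin{equation}
\label{eq:lim}
\ep^i\pi_i\to\bar\pi_i=(\bar\bH^{-1}\bar\bW)^ie_{0,0},
\qquad
\ep^iJ_{i+1}\to\bar J_{i+1}=\langle\varphi,\bar\pi_i\rangle,
\end{equation}
where $\varphi(k,l)=s_ks'_l-q(1-s_k)(1-s'_l)$. These limits are rational functions of $(a,b)$.

\begin{lemma}
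\label{lem:transfer}
Let $n\geq9$, let $(k,l)$ be good, and assume that $k<l$ or $i=1$. Let $f$ be a $K$-linear combination of the coordinates of $\pi_i$. If $\bar f=\lim\ep^if$ has a pole along $\ell_{k,l}=0$, then $F_{k,l}$ divides the denominator of $f$.
\end{lemma}

\dem Since $\bar f\neq0$, it is the quotient of the lowest homogeneous parts of the numerator and denominator of $f$. So the denominator has an irreducible factor $G$ whose lowest part is divisible by $\ell_{k,l}$. By Proposition~\ref{prop:exp}, $G$ divides some $\Delta_{k',l'}$ with $k',l'\leq i$. Lemma~\ref{lem:tangent} shows that $\ell_{k',l'}$ is proportional to $\ell_{k,l}$, and then that $(k',l')=(k,l)$. As $G$ vanishes at the origin, it is $F_{k,l}$ up to a scalar.
\findem

\subsection{Diagonalization}

Let $\bq=1/q$ and $\{h\}=1+\bq+\cdots+\bq^{h-1}$, so that $s_h=1-\{h\}/\{m\}$. On functions $\psi$ on $\{0,\ldots,m\}$, we write $s$ for multiplication by $s_h$, and we define
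\begin{gather*}
(\Gamma\psi)(h)=[h]\big(\psi(h)-\psi(h-1)\big),\\
(U\psi)(h)=s_h\psi(h+1),\qquad (L\psi)(h)=(1-s_h)\psi(h-1).
\end{gather*}
Primes denote the same objects with $n$ in place of $m$. Then
\begin{align*}
\bar\bH^T&=a\,\Gamma\otimes1+b\,1\otimes\Gamma',\\
\bar\bW^T&=U\otimes U'-s\otimes s'+q\big(L\otimes L'-(1-s)\otimes(1-s')\big).
\end{align*}

We use the basis of Gaussian binomials $g_j(h)=\binom hj_{\bq}$ for $0\leq j\leq m$, with $g_{-1}=g_{m+1}=0$. These are close relatives of Sch\"utz's duality functions \cite{Sch2}. They satisfy
\begin{gather*}
g_j(h+1)=\bq^{\,j}g_j(h)+g_{j-1}(h)=g_j(h)+\bq^{\,h+1-j}g_{j-1}(h),\\
\{h\}g_j(h-1)=\{j+1\}g_{j+1}(h),\qquad
\big(\{h\}-\{j\}\big)g_j(h)=\bq^{\,j}\{j+1\}g_{j+1}(h).
\end{gather*}
Put $w_j=-\bq^{\,2j}\{j+1\}/\{m\}$ and $\sigma_j=\bq^{\,j}\big(s_j-q(1-s_j)\big)$. The identities above give
\begin{equation}
\label{eq:ops}
\begin{aligned}
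\Gamma g_j&=[j]g_j, & s\,g_j&=s_jg_j+q^jw_jg_{j+1},\\
Lg_j&=-q^{2j}w_jg_{j+1},\quad & Ug_j&=s_{j-1}g_{j-1}+\sigma_jg_j+w_jg_{j+1}.
\end{aligned}
\end{equation}
So $g_j\otimes g_i$ is an eigenfunction of $\bar\bH^T$, with eigenvalue $\ell_{j,i}$. Applying \eqref{eq:ops} in the second factor, we find
\begin{align}
\bar\bW^T(\psi\otimes g_i)&=s'_{i-1}\,(U\psi)\otimes g_{i-1}+(\cdots)\otimes g_i+w'_i\,(B_i\psi)\otimes g_{i+1},\label{eq:W}\\
\varphi&=s\otimes g_0+w'_0\,\psi_1\otimes g_1,\label{eq:phi}
\end{align}
where
\[
B_i=U-q^is+q^{i+1}(1-s)-q^{2i+1}L,\qquad \psi_1=g_0+(1-q)w_0g_1 .
\]
The middle term of \eqref{eq:W} will not be needed. The key point is that $B_i$ differs from $U$ only by simple factors. With $d=i+j$, the formulas \eqref{eq:ops} give
\begin{equation}
\label{eq:B}
B_ig_j=s_{j-1}g_{j-1}+(1-q^d)\,\sigma_jg_j+(1-q^d)(1-q^{d+1})\,w_jg_{j+1}.
\end{equation}

\subsection{The residue}

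\begin{prop}
\label{prop:res}
Let $(k,l)$ be good. Then $\langle g_k\otimes g_l,\bar\pi_l\rangle$ and $\bar J_{2l}$ both have a pole along $\ell_{k,l}=0$.
\end{prop}

\dem Expand $\bar J_{2l}=\langle\varphi,(\bar\bH^{-1}\bar\bW)^{2l-1}e_{0,0}\rangle$ in the eigenbasis. It is a sum over sequences of pairs $(j_t,i_t)\neq(0,0)$, for $1\leq t\leq2l-1$. Each term is a constant divided by $\prod_t\ell_{j_t,i_t}$.

By \eqref{eq:W} and \eqref{eq:phi}, a nonzero term has $i_1\leq1$, $|i_{t+1}-i_t|\leq1$ and $i_{2l-1}\leq1$. In particular $i_t\leq l$ for all $t$. The term is singular along $\ell_{k,l}=0$ only if some $(j_t,i_t)$ equals $(k,l)$. This forces $t=l$ and
\[
(i_1,\ldots,i_{2l-1})=(1,2,\ldots,l,\ldots,2,1).
\]

We sum these terms at the point $a=1$, $b=-[k]/[l]$. Put $\mu_i=b[i]$. By Lemma~\ref{lem:tangent}, $\Gamma+\mu_i$ is invertible for $1\leq i<l$. Let $e_h$ be the point mass at $h$, and define
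\[
z_1=e_1,\qquad z_{i+1}=U^T(\Gamma^T+\mu_i)^{-1}z_i,\qquad \psi_{i+1}=B_i(\Gamma+\mu_i)^{-1}\psi_i .
\]
The $z_i$ account for the ascending half of the sequence, and the $\psi_i$ for the descending half. Let $u=\langle g_k,z_l\rangle$, and let $v$ be the coefficient of $g_k$ in $\psi_l$. At our point, \eqref{eq:W} and \eqref{eq:phi} give
\[
\ell_{k,l}\,\langle g_k\otimes g_l,\bar\pi_l\rangle=u\prod_{i=0}^{l-1}s'_i,
\qquad
\ell_{k,l}\,\bar J_{2l}=uv\prod_{i=0}^{l-1}s'_iw'_i .
\]
The two products are nonzero. It remains to prove that $u$ and $v$ are nonzero.
\smallskip

\emph{$v$ is a nonzero multiple of $u$.} For $0\leq j\leq m$ and $i\geq1$, let
\[
\Phi(j,i)=\prod_{d=1}^{i+j-1}(1-q^d)\ \prod_{h=0}^{j-1}\frac{w_h}{s_h}\ \neq0 .
\]
For an operator $M$, let $M(j,j')$ be the coefficient of $g_{j'}$ in $Mg_j$. Comparing \eqref{eq:B} with \eqref{eq:ops} for $j'=j-1,\,j,\,j+1$, we see that
\[
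\Phi(j,i)\,B_i(j,j')=\Phi(j',i+1)\,U(j',j).
\]
It follows by induction on $i$ that $\psi_i=\sum_j\Phi(j,i)\langle g_j,z_i\rangle\,g_j$; for $i=1$ this is the definition of $\psi_1$. Hence $v=\Phi(k,l)\,u$.
\smallskip

\emph{$u$ is nonzero.} It is the value at $q$ of a rational function with rational coefficients. Since $q$ is transcendental, it suffices to show that this function is not zero, and for this we let $q\to+\infty$. We have $U^Te_j=s_je_{j+1}$, with $0\leq s_j\leq s_0=1$, and
\[
(\Gamma^T+\mu)^{-1}e_h=\sum_{j=0}^h\frac{1}{[j]+\mu}\prod_{j<x\leq h}\frac{[x]}{[x]+\mu}\ e_j .
\]
So if $\mu_i\to0$, then $\mu_iU^T(\Gamma^T+\mu_i)^{-1}e_h\to e_1$ for every $h$.

If $k=1$, then $\mu_i\to0$ for all $i<l$. Thus $\mu_1\cdots\mu_{l-1}z_l\to e_1$. As $g_1$ stays bounded and $g_1(1)=1$, we get $\mu_1\cdots\mu_{l-1}u\to1$.

If $k=m=2$, then $\mu_i\to0$ for $i<l-1$, and $\mu_{l-1}\to-1$. So $\mu_1\cdots\mu_{l-2}z_{l-1}\to e_1$. Here $g_2$ is the indicator function of $h=2$, and
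\[
u=\frac{s_1}{1+\mu_{l-1}}\Big(z_{l-1}(1)+\frac{[2]}{[2]+\mu_{l-1}}\,z_{l-1}(2)\Big).
\]
The bracket, multiplied by $\mu_1\cdots\mu_{l-2}$, tends to $1$. So $u\neq0$ in this case too.
\findem

\section{Degree and rank for an arbitrary position of the bond}
\label{sect:end}

\subsection{The degree of the current}\mbox{}\smallskip

\noindent\textbf{Proof of Theorem~\ref{th:degree}: } Since $J$ is a power series in $r$, the polynomial $Q_0=Q|_{r=0}$ is not zero. The denominator of each $J_i$ divides a power of $Q_0$ in $K[\al,\be]$. By Proposition~\ref{prop:res}, and Lemma~\ref{lem:transfer} with $i=2l-1$, the polynomial $F_{k,l}$ divides the denominator of $J_{2l}$ for every good pair. So $Q_0$ is divisible by the product of all these distinct irreducible polynomials.

The pairs $(1,l)$ contribute $\sum_{l\geq1}\binom nl=2^n-1$ to the degree in $\al$. When $m=2$, the pairs $(2,l)$ contribute a further $2^n-1-n-\binom n2$. This proves both bounds on $\deg_\al Q$.

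Now let $m=2$. Let $\Theta$ be the sum, over all spanning trees of the state graph directed towards a root, of the product of the rates of their edges. By the Markov chain tree theorem, $\Theta\pi$ is a polynomial vector, so $Q$ divides $\Theta$.

The jumps across the slow bond match up $2^{N-2}$ disjoint pairs of states, in both directions. After contracting these pairs, any rooted spanning tree lifts to one that uses an edge in each pair. Hence $\deg_r\Theta\geq2^{N-2}$.

The edges of rate $\al$, $r$ or $qr$ preserve $\tau_2+\tau_3$ and $\tau_4,\ldots,\tau_N$. They form a graph with at least $3\cdot2^{N-3}$ components, so a tree contains at most $5\cdot2^{N-3}$ of them. This bounds the total degree of $\Theta$ in $(\al,r)$. Therefore $\deg_r(\Theta/Q)\leq5\cdot2^{N-3}-\deg_\al Q$, and
\[
\deg_rQ\geq\deg_\al Q-3\cdot2^{N-3}.
\]
The last bound follows.
\findem

\subsection{The rank inside a half chain}\mbox{}\smallskip

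\noindent\textbf{Proof of Theorem~\ref{th:any}: } All ranks are taken across the cut after site $m+l$. Let $\rho$ be the rank of $\pi$ over $K(\al,\be,r)$. Over the principal ideal domain $K(\al,\be)[[r]]$, the matrix $\pi$ is a product of two matrices with inner dimension $\rho$. So its coefficient $\pi_l$ has rank at most $(l+1)\rho$.

Let $y_i$ be the part of $\pi_i$ with $|S'|=i$. Multiplying each entry of $\pi_l$ by $t^{|S'|-l}$ only rescales rows and columns, and the result tends to $y_l$ as $t\to\infty$. Thus $y_l$ has rank at most $(l+1)\rho$ too. By \eqref{eq:rec},
\[
\big(H_m(\al)\otimes1+1\otimes H_{n,l}(\be)\big)\,y_l=(c\otimes c)\,y_{l-1}.
\]

Let $F=F_{1,l}$. The right side has no pole along $F$, by Proposition~\ref{prop:exp} and Lemma~\ref{lem:tangent}. The vector $y_l$ has one, by Proposition~\ref{prop:res} and Lemma~\ref{lem:transfer}. Clear this pole and reduce modulo $F$. We obtain a nonzero vector, of rank at most $(l+1)\rho$, in the kernel of the operator on the left.

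The determinant of this operator is $\prod_k\Delta_{k,l}$, which is divisible by $F$ exactly once. So its kernel modulo $F$ is a line. Over an algebraic closure, this line is spanned by a product $f\otimes f'$ of eigenvectors of the two factors. Note that $\be$ is still transcendental over $K$ modulo $F$. It remains to show that, for such $\be$, an eigenvector $f'$ of $H_{n,l}(\be)$ has rank $2^l$.

The eigenvalue $x$ of $f'$ is a simple root of $\chi_l$, so the columns of the adjugate of $x-H_{n,l}(\be)$ are multiples of $f'$. Suppose that $f'$ has rank less than $2^l$. Arrange each column as a matrix across the cut. By Proposition~\ref{prop:irr}, all its minors of size $2^l$ are then divisible by $\chi_l$ in $\QQ[q,\be,x]$. At $q=-1$ the eigenvalues are still simple, so the eigenvectors would have rank less than $2^l$ there as well.

But at $q=-1$ an eigenvector is a product $\phi_1\wedge\cdots\wedge\phi_l$ of eigenvectors of the tridiagonal matrix $h$, with distinct eigenvalues. The ratio $\phi_j(i)/\phi_j(1)$ is a fixed polynomial of degree $i-1$ in the eigenvalue. By Vandermonde's determinant, the restrictions $\phi_j^-$ to the first $l$ sites are independent. The same argument from the other end applies to the restrictions $\phi_j^+$ to the last $n-l\geq l$ sites. Hence
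\[
\phi_1\wedge\cdots\wedge\phi_l=\sum_{I\subseteq\{1,\ldots,l\}}\pm\bigwedge_{j\in I}\phi^-_j\otimes\bigwedge_{j\notin I}\phi^+_j
\]
has rank $2^l$, a contradiction. So $(l+1)\rho\geq2^l$.
\findem

\subsection{What remains open}

Theorem~\ref{th:degree} says nothing about a prescribed value of $q$, and some restriction is necessary. For $q=1$ the factors $1-q^d$ in $\Phi$ vanish, and indeed the current is then $(N-2+1/\al+1/\be+1/r)^{-1}$. For $q=0$ the matrices $H_{n,l}(\be)$ are triangular, so Proposition~\ref{prop:irr} fails. In that case we have the exponential rank, but we have not proved that the degree is exponential. In particular the statement of \cite{CLST} for the ring is not proved here.

Our bound on the degree in $r$ covers only $m=2$. We also do not determine the finitely many exceptional values of $r$ in Theorem~\ref{th:rank}. It would be interesting to know whether $r=1$ is the only positive value for which the rank grows polynomially.

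\end{document}
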